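\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\CLP}{\mathrm{CLP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ra}{\mathcal{R}_{\vec{\alpha}}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact and Polylogarithmic Algorithms for Coalitional Manipulation in Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coalition of $k$ voters wishes to promote a candidate under a scoring rule $\vec\alpha$ by minimizing the highest final score among her $m$ rivals. Keller, Hassidim and Hazon approximated this minimum within an additive $W\cdot\max_j(\alpha_{j+\beta}-\alpha_j)$, where $W$ is the weight of the coalition and $\beta=O(\sqrt{m\log m})$.

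For unweighted Borda we remove the error altogether whenever $k\ge3$. The optimum has a closed form, and optimal votes can be found in polynomial time. The well-known $\NP$-hardness of this problem is therefore confined to coalitions of exactly two voters.

For arbitrary scoring rules we obtain $\beta=O(\log m)$ in the unweighted case. In the weighted case we obtain $\beta=O(\log^2m)$, at the price of a factor of two in the bound.

We also show that Borda with two manipulators contains bin packing. Consequently, no rounding of the configuration linear program achieves a constant $\beta$.
\end{abstract}

\section{Introduction}
In an election under a scoring rule, each voter ranks the candidates, each position in a ranking is worth a fixed number of points, and the highest total wins. A coalition that knows the other votes can coordinate its rankings in favor of a candidate $p$. The task of finding such rankings is called \emph{unweighted coalitional manipulation} (UCM), or \emph{weighted coalitional manipulation} (WCM) if the voters carry weights.

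Computational hardness has long been proposed as a defense against manipulation~\cite{BTT}, and the Borda rule is a standard example. Borda-WCM is $\NP$-hard with three candidates~\cite{CSL}, and Borda-UCM is $\NP$-hard with two manipulators~\cite{BNW,DKNWX}. Research has therefore turned to approximation. Keller, Hassidim and Hazon~\cite{KHH} fixed the coalition and approximated the lowest score to which it can hold all of $p$'s rivals. Their error grows like $\sqrt{m\log m}$ in the number $m$ of rivals. We ask how much of this error is necessary.

\begin{quotation}
\noindent{\bf Main Result:} \emph{Three or more unweighted voters can manipulate Borda optimally in polynomial time. For every scoring rule and all weights, the factor $\sqrt{m\log m}$ can be replaced by a polylogarithmic one.}
\end{quotation}

\subsection{Our Results and Contributions}
Let $\sigma_1,\dots,\sigma_m$ be the scores of the rivals before the coalition votes, and let $T^*$ be the least achievable maximum of their final scores. Write the scores available to the rivals as $\alpha_0\le\dots\le\alpha_{m-1}$, put $\alpha_j=\alpha_{m-1}$ for $j\ge m$, and let
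\[
g_\beta=\max_j\,(\alpha_{j+\beta}-\alpha_j).
\]
The main theorems of~\cite{KHH} give randomized algorithms with additive error $kg_\beta$ for $\Ra$-UCM and $Wg_\beta$ for $\Ra$-WCM, where $\beta=O(\sqrt{m\log m})$ and $W$ is the total weight of the $k$ manipulators. We know of no later improvement. We prove the following.

\begin{theorem}\label{thr:exact}
Let $k\ge3$ and $\sigma_1\ge\dots\ge\sigma_m$. For Borda-UCM,
\[
T^*=\max_{1\le s\le m}\left\lceil\frac{\sigma_1+\dots+\sigma_s}{s}+\frac{k(s-1)}2\right\rceil ,
\]
and an optimal strategy can be found deterministically in time polynomial in $k$ and $m$.
\end{theorem}

\begin{theorem}\label{thr:ucm}
There is a deterministic polynomial-time algorithm for $\Ra$-UCM with additive error at most $kg_\beta$, where $\beta=2\lceil\log_{4/3}m\rceil$.
\end{theorem}

\begin{theorem}\label{thr:wcm}
For every integer $1\le\beta\le m$, there is a Las Vegas algorithm for $\Ra$-WCM that runs in expected polynomial time and has additive error at most
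\[
\bigl(1+O(\log^2m)/\beta\bigr)\,Wg_\beta .
\]
In particular, the error is at most $2Wg_\beta$ for some $\beta=O(\log^2m)$. Weights and scores may be given in binary.
\end{theorem}

For the Borda instances not covered by Theorem~\ref{thr:exact}, our methods give the following bounds.

\begin{corollary}\label{cor:borda}
Borda-UCM with $k=2$ has an $O(\log m)$-additive approximation. Borda-WCM has a randomized $O(W\log^{3/2}m)$-additive approximation.
\end{corollary}

Our last result explains why two manipulators are special. Here $T_{\CLP}\le T^*$ is the value of the configuration linear program (C-LP) of Section~\ref{sec:clp}.

\begin{theorem}\label{thr:lower}
Given a bin packing instance with $n$ items, integer sizes, capacity $B$ and optimum $\OPT$, one can construct in time polynomial in $n$ and $B$ a Borda-UCM instance with $k=2$, $m=O(n^2B)$ and $T^*=m-1+\OPT$. Moreover, $T^*-T_{\CLP}$ is unbounded over Borda-UCM instances with $k=2$.
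\end{theorem}

These results compare with earlier work as follows.
\begin{itemize}
\item For Borda-UCM with $k\ge3$, the error drops from $O(k\sqrt{m\log m})$ to zero. The case $k=1$ is solved by sorting, so $k=2$ is the only $\NP$-hard coalition size, unless $\mathsf P=\NP$.
\item The algorithm of~\cite{ZPR} may need one more manipulator than necessary. Theorem~\ref{thr:exact} removes this loss, except when deciding between two and three.
\item The weighted algorithm of~\cite{KHH} takes time polynomial in $W$. Ours takes time polynomial in $\log W$.
\item An $o(\log m)$ error in Theorem~\ref{thr:ucm}, even for Borda, would give an $o(\log(nB))$-additive approximation for bin packing with unary sizes. The best known guarantee for bin packing is $O(\log\OPT)$~\cite{HR}.
\end{itemize}

\subsection{Related Work}
\paragraph{Approximations.} The number of manipulators is approximated in~\cite{ZPR} for Borda and in~\cite{XCP} for general scoring rules. For bounded $m$, the value $T^*$ has an FPTAS~\cite{BFHSS}. The C-LP for manipulation, and the idea of repairing a rounded solution by sorting, are due to~\cite{KHH}.

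\paragraph{Sums of Permutations.} Theorem~\ref{thr:exact} says that for $k\ge3$ the majorization inequalities characterize the sums of $k$ permutations of $0,\dots,m-1$. The closest earlier theorem is a continuous analogue by Mao, Wang and Wang~\cite{MWW}. They showed that convex order characterizes the laws of sums of $k$ dependent standard uniform variables for $k\ge3$, but not for $k=2$. Our proof is combinatorial and does not use their result. Its outer loop is the unit-transfer argument familiar from Landau's theorem on tournament scores.

A preprint of Guo, Hu and Zhang~\cite{GHZ} on multiwinner elections announces a majorization characterization for Borda, with no restriction on the coalition size. In that generality it cannot hold. The vector $(1,1,1)$ satisfies the inequalities for $k=1$ and is not a permutation. The vector $(3,3,3,7,7,7)$ satisfies them for $k=2$, yet the candidates receiving $0$ and $4$ in the first vote would both need $3$ in the second. A proof must therefore make use of a third vote.

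\paragraph{Bin Packing and Discrepancy.} Theorem~\ref{thr:ucm} adapts the iterated grouping of Karmarkar and Karp~\cite{KK} and Bohus~\cite{Boh}; see also~\cite{EPR}. Theorem~\ref{thr:wcm} combines the Gram--Schmidt walk~\cite{BDGL}, bit-by-bit rounding~\cite{LSV} and the appended identity coordinates of~\cite{HSSZ} with a new correction step. The gap in Theorem~\ref{thr:lower} is transferred from the recent unbounded gap for bin packing~\cite{OAI}. Doron-Arad~\cite{DA} strengthened that gap by a reduction which, like ours, represents bins by paths.

\section{Preliminaries}
\subsection{Problem Definition}
\paragraph{UCM and WCM.} We use the model of~\cite{KHH}. The input consists of integer scores $\sigma_i$, the vector $\vec\alpha$, and positive weights $w_1,\dots,w_k$ with sum $W$. Every manipulator puts $p$ first, so we disregard $p$ from now on. Let $[m]_0=\{0,\dots,m-1\}$, where $m\ge2$. A \emph{vote} is a bijection $\pi_\ell$ from the rivals $1,\dots,m$ to the \emph{ranks} $[m]_0$, and
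\[
T^*=\min_{\pi_1,\dots,\pi_k}\ \max_i\Bigl(\sigma_i+\sum_\ell w_\ell\alpha_{\pi_\ell(i)}\Bigr).
\]
Borda is the case $\alpha_j=j$ for $j\in[m]_0$. In UCM all weights are $1$ and, as in~\cite{KHH}, the $\alpha_j$ are polynomially bounded nonnegative integers.

\paragraph{Allocations.} An \emph{allocation} gives each candidate $k$ \emph{tokens} with values in $[m]_0$. It is \emph{regular} if every value occurs $k$ times. By K\H{o}nig's edge-coloring theorem, a regular allocation can be split into $k$ votes in polynomial time~\cite[Theorem~7]{DKNWX}.

\paragraph{Tools.} We use two known results.
\begin{enumerate}
\item[(GS)] Given vectors $v_p$ of Euclidean norm at most $1$, a randomized polynomial-time algorithm finds signs $\varepsilon_p$ such that $\E\exp\langle u,\sum_p\varepsilon_pv_p\rangle\le\exp(20\|u\|^2)$ for all $u$~\cite{BDGL}.
\item[(Maj)] If $a,\tau\in\mathbb R^r$ are nondecreasing and each prefix sum of $a$ is at most the corresponding prefix sum of $\tau$, then $Pa\le\tau$ for some doubly stochastic matrix $P$~\cite[Chapters~2 and~5]{MOA}. Such a $P$ can be found by linear programming.
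\end{enumerate}

\subsection{The Configuration LP}\label{sec:clp}
A \emph{configuration} $C\in[m]_0^k$ lists the ranks given to one candidate. Its score is $s(C)=\sum_\ell w_\ell\alpha_{C_\ell}$. For a bound $T$, the C-LP has a variable $x_{i,C}\ge0$ whenever $\sigma_i+s(C)\le T$, and the constraints
\begin{equation}\label{eq:clp}
\sum_Cx_{i,C}=1\quad\text{for all }i,\qquad
\sum_{i,\,C:\,C_\ell=j}x_{i,C}=1\quad\text{for all }\ell,j.
\end{equation}
Let $T_{\CLP}$ be the least feasible $T$.

Suppose that the terms of $s(C)$, one for each pair $(\ell,C_\ell)$, are polynomially bounded multiples of a common unit. The configurations of a candidate are then paths in a layered graph of polynomial size, whose nodes record a voter and a partial sum. The C-LP becomes a flow LP, and only polynomially many values of $T$ need to be tried. So $T_{\CLP}$, and a solution of polynomial support, can be computed in polynomial time.

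\section{Lower Bound for Two Manipulators}
\begin{proof}[Proof of Theorem~\ref{thr:lower}]
Let the sizes be $s_1,\dots,s_n\in\{1,\dots,B\}$. Put $Q=3n^2$ and $m=QB+n^2+n$. Candidate $i\le n$ has $\sigma_i=Qs_i$. The remaining candidates, the \emph{fillers}, have $\sigma_i=0$.

Say that a candidate with ranks $a$ and $b$ \emph{jumps} from $m-1-b$ to $a$. A strategy is then a permutation of $[m]_0$ whose $m$ jumps are assigned to the candidates. Its value is at most $m-1+Z$ exactly when each candidate $i$ has displacement at most $Z-\sigma_i$.

\emph{From a strategy to a packing.} Suppose the value is $m-1+Z$. The displacements sum to zero, so $Z\ge1$. We show that $\OPT\le Z$, and may assume $Z<n$. At most $Z$ jumps cross a given unit segment $[u,u+1]$ upward, because they have distinct starting points and length at most $Z$. Equally many cross it downward. Item $i$ jumps downward over at least $Qs_i-Z$ segments. These $n$ intervals overlap at most $Z$ times, so they split into $Z$ classes of non-overlapping intervals. In each class,
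\[
Q\sum s_i\le m-1+nZ<Q(B+1).
\]
Hence each class fits in a bin.

\emph{From a packing to a strategy.} Let $1\le K\le n$, and let $H$ be a set of items that fits in a bin. A residue class modulo $K$ in $[m]_0$ has at least $QB/K+n$ points. We \emph{lay out} $H$ in the class by giving each $i\in H$ its own run of $\lceil Qs_i/K\rceil$ consecutive points of the class. Every point of a run jumps up by $K$, except the last, which jumps back to the first. This backward jump has displacement at most $K-Qs_i$, and we assign it to $i$. All unused points stay fixed.

Take $K=\OPT$, lay out one bin in each class, and give the unassigned jumps to the fillers. This shows $T^*\le m-1+\OPT$.

\emph{The gap.} By~\cite{OAI}, for every $c$ there is an instance with rational sizes and an integer $K$ such that $\OPT>K+c$, while some weights $y_H\ge0$ on feasible item sets have sum $K$ and cover every item. Scale the sizes to integers, and shrink sets so that each item is covered exactly once. Lay out each $H$ in each of the $K$ classes, with weight $y_H/K$. Every point now starts and ends jumps of total weight $1$, and every item receives weight $1$. Share the remaining weight $m-n$ equally among the fillers. This solves~\eqref{eq:clp} with $T=m-1+K$, so $T^*-T_{\CLP}>c$.
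\end{proof}

\section{Exact Algorithm for Borda-UCM}
Throughout this section $k\ge3$. The \emph{total} of a candidate is the sum of the values of her tokens. The algorithm repeatedly moves one point from a candidate whose total is too high to a candidate who has room for it.

Lowering a token from $v+1$ to $v$ in a regular allocation creates a \emph{defect at $v$}: the value $v$ occurs $k+1$ times, $v+1$ occurs $k-1$ times, and every other value occurs $k$ times. We show that a defect can always be pushed down by one without changing any total.

\subsection{Moving a Defect}
A \emph{marking} labels some tokens \emph{up} and some other tokens \emph{down}. It defines a digraph whose nodes are the candidates and the \emph{gaps} $\Gamma_0,\dots,\Gamma_m$, where $\Gamma_u$ lies between the values $u-1$ and $u$. A token of value $u$ held by $c$ gives the arc $\Gamma_{u+1}\to c$ if it is marked up, and the arc $c\to\Gamma_u$ if it is marked down.

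To \emph{execute} a simple path, we raise its up tokens by one and lower its down tokens by one. An internal candidate of the path keeps her total. At an internal gap, two tokens exchange adjacent values. No arc enters $\Gamma_m$ or leaves $\Gamma_0$, so neither is an internal node.

\begin{lemma}\label{lem:path}
Given an allocation with a defect at $v\ge1$, one can find in polynomial time a marking whose digraph has a path from $\Gamma_{v+1}$ to $\Gamma_v$.
\end{lemma}
\begin{proof}
Temporarily raise a token from $v$ to $v+1$, split the allocation into votes, and undo the change. Keep the altered vote and two others. Each candidate $c$ then has three distinguished tokens, with values $x(c),y(c),z(c)$. Here $y$ and $z$ are bijections onto $[m]_0$, while $x$ takes $v$ twice, misses $v+1$, and takes every other value once.

Mark the $x$-tokens down and the $y$-tokens up. Call out-degree minus in-degree the \emph{excess} of a node. The excess is $+1$ at $\Gamma_{v+1}$ and $\Gamma_m$, it is $-1$ at $\Gamma_v$ and $\Gamma_0$, and it is $0$ elsewhere. These four gaps are distinct, since $1\le v\le m-2$. Every node except $\Gamma_0$ has exactly one outgoing arc, and only $\Gamma_v$ has two incoming arcs. We will remove the excess at $\Gamma_m$, using the $z$-tokens if necessary.

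\emph{A closed set of values.} Let $A$ be the smallest set that contains $v$ and contains $x(c)$ and $y(c)$ whenever it contains $z(c)$. Let $N=\{c:z(c)\in A\}$. Since $|N|=|A|$ and $y$ is injective, $N=\{c:y(c)\in A\}$ as well.

The $x$-tokens of $N$ have values in $A$. They are all the $x$-tokens with values in $A$ if $v+1\in A$, and all but one otherwise. In both cases their histogram is
\begin{equation}\label{eq:hist}
\one_A+\delta_v-\delta_a\qquad\text{for some }a\in A,
\end{equation}
where $\delta_u$ is the indicator of the value $u$. In particular, one of the two arcs into $\Gamma_v$ comes from $N$.

Follow the outgoing arcs from $\Gamma_m$, stopping on first reaching $\Gamma_0$ or a gap $\Gamma_{q+1}$ with $q\in A$. This walk $P$, which may have length zero, avoids $N$, because only such gaps have arcs into $N$. It cannot repeat a node, since the first repetition would use both arcs into $\Gamma_v$. So $P$ terminates.

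\emph{If $P$ ends at $\Gamma_0$,} unmark its tokens. The only nonzero excesses left are $+1$ at $\Gamma_{v+1}$ and $-1$ at $\Gamma_v$.

\emph{If $P$ ends at $\Gamma_{q+1}$ with $q\in A$,} we mark the tokens of $N$ afresh. By the definition of $A$, there are distinct values $v=u_0,u_1,\dots,u_r=q$ and candidates $c_1,\dots,c_r\in N$ with $z(c_t)=u_{t-1}$ and $u_t\in\{x(c_t),y(c_t)\}$. These candidates are distinct. Select the $x$- and $y$-tokens of every member of $N$, except that $c_t$ selects her $z$-token in place of one selected token of value $u_t$.

View each member of $N$ as an edge, possibly a loop, joining the values of her two selected tokens. By~\eqref{eq:hist}, this multigraph on $A$ has degree vector
\[
2\cdot\one_A+2\delta_v-\delta_a-\delta_q .
\]
If $a\ne q$, these are its only odd vertices. In that case orient a path from $a$ to $q$, and orient the remaining edges along cycles. If $a=q$, orient all edges along cycles. Either way, out-degree minus in-degree equals $\delta_a-\delta_q$.

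Mark the tail token of each edge up and its head token down, leaving the other tokens of $N$ unmarked. Each member of $N$ still has excess zero. The down tokens of $N$ still have histogram~\eqref{eq:hist}. The histogram of its up tokens changes from $\one_A$ to $\one_A+\delta_v-\delta_q$. Thus $\Gamma_{v+1}$ gains an outgoing arc and $\Gamma_{q+1}$ loses one.

The path $P$ is intact, since it avoids $N$. Unmark its tokens. The only nonzero excesses left are $+2$ at $\Gamma_{v+1}$, and $-1$ at each of $\Gamma_v$ and $\Gamma_0$.

\emph{Conclusion.} In both cases $\Gamma_v$ has negative excess, and $\Gamma_{v+1}$ is the only node with positive excess. No arc enters the set of nodes from which $\Gamma_v$ is reachable, so the total excess of this set is nonnegative. It therefore contains $\Gamma_{v+1}$.
\end{proof}

\subsection{Transferring Points}
\begin{lemma}\label{lem:transfer}
Suppose that in a regular allocation candidate $j$ has a larger total than candidate $i$. In polynomial time one can find a regular allocation in which the total of $j$ is smaller by one, the total of $i$ is larger by one, and all other totals are unchanged.
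\end{lemma}
\begin{proof}
Some token of $j$ is larger than some token of $i$. Lower it by one. This creates a defect at a value $v$ such that $i$ holds a token of value at most $v$. We maintain this property.

If $i$ holds a token of value $v$, raise it and stop. Otherwise $v\ge1$, and we take a simple path given by Lemma~\ref{lem:path}. If the path visits $i$, execute its initial part up to $i$ and stop. Its first arc removes the defect, and its last arc adds one to the total of $i$.

If the path avoids $i$, execute all of it. No total changes, and the tokens of $i$ are untouched. The net effect on the histogram is to replace two copies of $v$ by $v+1$ and $v-1$. The defect is now at $v-1$, and we repeat. There are fewer than $m$ iterations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:exact}]
Let $t_1\le\dots\le t_m$ be integers. We claim that a regular allocation with totals at most $t_1,\dots,t_m$ exists if and only if
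\begin{equation}\label{eq:maj}
t_1+\dots+t_s\ge k\binom s2\qquad(1\le s\le m).
\end{equation}
Taking $t_i=T-\sigma_i$ then gives the formula for $T^*$. Necessity holds because any $ks$ tokens sum to at least $k\binom s2$.

For sufficiency, start by giving candidate $i$ all $k$ tokens of value $i-1$. Denote the current totals by $r_i$. We maintain $r_1+\dots+r_s\le t_1+\dots+t_s$ for all $s$, which holds initially by~\eqref{eq:maj}.

Let $j$ be the first index with $r_j>t_j$, if there is one. By the invariant, some $i<j$ has $r_i<t_i$. Then $r_j>t_j\ge t_i>r_i$, so Lemma~\ref{lem:transfer} moves a point from $j$ to $i$. The first $j-1$ totals remain within their bounds, and longer prefix sums do not change, so the invariant survives. Each step reduces $\sum_i\max(r_i-t_i,0)$ by one. Since all $t_i\ge0$, at most $k\binom m2$ steps are needed.
\end{proof}

\section{Algorithm for UCM}
We now turn to general scoring rules. Solve the C-LP at $T=T_{\CLP}$. For a vector $x$, let
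\[
M_j(x)=\sum_{i,C}x_{i,C}\,\bigl|\{\ell:C_\ell\le j\}\bigr| .
\]
Initially $M_j(x)=k(j+1)$. Move to a vertex of the polytope of nonnegative vectors on the current support that have the same $M_j$ and the same sum for each candidate. At most $2m$ variables remain positive.

Repeat the following round while there are fractional variables. Let $N$ be their number. List the $kN$ pairs consisting of a fractional variable $x_{i,C}$ and a voter $\ell$, in order of $C_\ell$. Cut the list into consecutive groups of $4k$ pairs, the last possibly shorter. Freeze the integral variables, and move to a vertex of the polytope of nonnegative vectors that preserve the sum of each candidate and of each group. In a group sum, a variable is counted once for each of its pairs in the group.

At the end every candidate has one configuration, which we regard as $k$ tokens. Sort all $km$ tokens by value. As in~\cite{KHH}, give the token in position $t\in\{0,\dots,km-1\}$ the new value $\lfloor t/k\rfloor$. The result is a regular allocation.

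\begin{lemma}\label{lem:rounds}
There are at most $\lceil\log_{4/3}m\rceil$ rounds, and each changes every $M_j$ by at most $2k$.
\end{lemma}
\begin{proof}
A candidate with a fractional variable has at least two, so a round has at most $N/2$ candidate equations. It has $\lceil N/4\rceil$ group equations, whose sum is $k$ times the sum of the candidate equations. The rank of the system is thus less than $3N/4$, and fewer than $3N/4$ variables stay fractional. Since $N\le2m$ initially and $N$ is never $1$, the first claim follows.

The pairs with $C_\ell\le j$ form whole groups and a part of at most one further group. The sum over that group is preserved, and one of its two parts has at most $2k$ pairs. Each variable changes by at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:ucm}]
By Lemma~\ref{lem:rounds}, at most $k(j+1+\beta)$ tokens have value at most $j$ before sorting. A token of value $j$ therefore receives a new value of at most $j+\beta$. Every final score is at most $T_{\CLP}+kg_\beta\le T^*+kg_\beta$.
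\end{proof}

\section{Linear Programming for WCM}\label{sec:lpw}
Until the proof of Theorem~\ref{thr:wcm}, we assume that $\alpha_0=0$ and that the increments $\gamma_j=\alpha_{j+1}-\alpha_j$ lie in $[0,1]$. Our aim is an error of $O(W\log^2m)$.

\subsection{Solving the WCM C-LP}
We first reduce the number of voters. Merge the voters of weight below $W/m^2$ into bundles of weight below $2W/m^2$, all but one of which have weight at least $W/m^2$. Each bundle will cast a single vote, so from now on $k\le m^2+1$.

This raises the optimum by at most $2W$. Indeed, by Carath\'eodory's theorem, the weighted average of the light voters' score vectors in an optimal strategy is a convex combination of the score vectors of $m$ votes. Line up the bundles along a segment whose length is their total weight, and cut the segment in the proportions of this combination. Let each bundle cast the vote of the piece containing its left end. At most $m-1$ bundles straddle a cut, and each changes any score by less than $2W/m$.

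Next, round every term $w_\ell\alpha_j$ down to a multiple of $W/k$. Each term is then at most $km$ units, and $s(C)$ drops by at most $W$. By Section~\ref{sec:clp}, we obtain in polynomial time a solution $x$ of~\eqref{eq:clp} whose support has size $m^{O(1)}$ and satisfies
\begin{equation}\label{eq:support}
\sigma_i+s(C)\le T^*+3W\qquad\text{whenever }x_{i,C}>0 .
\end{equation}

\subsection{Rounding with Small Discrepancy}
\begin{lemma}\label{lem:round}
Let $n\ge2$, and let at most $n$ \emph{options} be partitioned into groups, with a probability vector $x$ on each group. Let each option $p$ have a vector $v_p$ of norm at most $2$. Given at most $n$ test vectors $u$ and at most $n$ test functions $f$ from options to $[0,1]$, one can choose, in expected polynomial time, one option from the support of each group so that the indicator $X$ of the choice satisfies
\begin{align*}
\Bigl|\Bigl\langle u,\sum_p(X_p-x_p)v_p\Bigr\rangle\Bigr|&\le K\|u\|\sqrt{\log n},\\
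\Bigl|\sum_p(X_p-x_p)f_p\Bigr|&\le\sqrt{K\mu_f\log n}+K\log n
\end{align*}
for all tests. Here $\mu_f=\sum_px_pf_p$, and $K$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $q_0=\lceil\log_2n\rceil$. Round the entries of $x$ up or down to multiples of $2^{-q_0}$, preserving the group sums. This changes $x$ by at most $1$ in $\ell_1$-norm.

For $q=q_0,\dots,1$, do the following. In each group, an even number of entries are odd multiples of $2^{-q}$. Pair them up. Give a pair $(p,p')$ the vector $v_p-v_{p'}$, extended by a $1$ in a new coordinate private to the pair. These vectors have bounded norm. Apply (GS) after scaling, add $\varepsilon2^{-q}$ to $x_p$, and subtract it from $x_{p'}$, where $\varepsilon$ is the sign of the pair. All entries become multiples of $2^{1-q}$ in $[0,1]$.

Test the signed sum against each $u$ and, for each $f$, against the vector with entries $f_p-f_{p'}$ in the private coordinates. By the subgaussian tail bound and a union bound, with probability at least $1/2$ every inner product is at most $K_0\sqrt{\log n}$ times the norm of its test vector in absolute value, for an absolute constant $K_0$. Repeat the step until this holds. Summing over $q$ with weights $2^{-q}$ gives the first inequality.

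Let $\bar\mu$ be the largest value taken by $\sum_px_pf_p$ during the process. Paired entries are at least $2^{-q}$, and $(f_p-f_{p'})^2\le f_p+f_{p'}$. So at step $q$ the test vector of $f$ has squared norm at most $2^q\bar\mu$. At all times, therefore, $\sum_px_pf_p$ is within $1+3K_0\sqrt{\bar\mu\log n}$ of $\mu_f$. This implies $\sqrt{\bar\mu}\le\sqrt{\mu_f+1}+3K_0\sqrt{\log n}$, and the second inequality follows.
\end{proof}

Let $H=\lceil\log_2m\rceil+1$, and consider vectors indexed by the dyadic subintervals of $[0,2^{H-1})$. Let $\phi(j)$ indicate the intervals containing $j$, and let $\psi(j)$ indicate a partition of $\{0,\dots,j\}$ into at most $H$ of the intervals. Both have norm at most $\sqrt H$, and $\langle\psi(j),\phi(j')\rangle$ equals $1$ if $j'\le j$ and $0$ otherwise.

Given one configuration $C^i$ for each candidate, write
\[
h_{\ell,j}=|\{i:C^i_\ell=j\}|,\qquad D_{\ell,j}=\sum_{t\le j}(h_{\ell,t}-1).
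\]
Let $\Lambda\ge H$ be a sufficiently large constant multiple of $\log m$. Let $L_\ell$ be the least power of two that is at least $\Lambda W/w_\ell$.

\begin{lemma}\label{lem:first}
Given numbers $\theta_{\ell,j}\in[0,1]$, one can choose configurations $C^i$ from the support of $x$, in expected polynomial time, so that:
\begin{enumerate}
\item[(a)] $|D_{\ell,j}|\le\Lambda\sqrt{L_\ell}$ for all $\ell$ and $j$;
\item[(b)] for every $\ell$ and every interval $I$ of ranks, both $\sum_{t\in I}(h_{\ell,t}-1)$ and $\sum_{t\in I}\gamma_t(h_{\ell,t}-1)$ are at most $\sqrt{\Lambda|I|}+\Lambda$ in absolute value;
\item[(c)] $\sum_\ell w_\ell\,\theta_{\ell,C_\ell}D_{\ell,C_\ell}\le W\Lambda^{3/2}$ for every $C$ in the support of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:round} with one group per candidate, with $n=m^{O(1)}$, and with the unit vectors
\[
v_{i,C}=\bigoplus_\ell\sqrt{w_\ell/(WH)}\;\phi(C_\ell).
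\]
(Replacing the square roots by rationals within a factor of two affects only constants.) Let $Y=\sum(X_{i,C}-x_{i,C})v_{i,C}$, with blocks $Y_\ell$. By~\eqref{eq:clp},
\[
D_{\ell,j}=\sqrt{WH/w_\ell}\,\langle\psi(j),Y_\ell\rangle .
\]
So $D_{\ell,j}$ is the inner product of $Y$ with a vector of norm at most $H\sqrt{W/w_\ell}$, which gives (a). The sum in (c) is the inner product of $Y$ with $\bigoplus_\ell\theta_{\ell,C_\ell}\sqrt{WHw_\ell}\,\psi(C_\ell)$, whose norm is at most $WH$. For (b), use the test functions $\one[C_\ell\in I]$ and $\gamma_{C_\ell}\one[C_\ell\in I]$, each of which has $\mu_f\le|I|$.
\end{proof}

\section{Algorithm for WCM}
Suppose we repaired each vote at once by sorting. Voter $\ell$ could then shift ranks by about $\sqrt{W/w_\ell}$. By (c), these shifts cancel across voters as long as their cost is linear in $D$, but for a general $\vec\alpha$ it is not. We therefore insert a step that makes the cost linear. The algorithm is as follows.
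\begin{enumerate}
\item Choose configurations by Lemma~\ref{lem:first}.
\item Replace each voter's ranks by a fractional vote, using Lemma~\ref{lem:correct} below.
\item Round the fractional votes by Lemma~\ref{lem:round}.
\item For each voter, sort the candidates by their current rank and assign them the ranks $0,\dots,m-1$ in that order.
\end{enumerate}

\subsection{Correcting a Single Vote}
Fix a voter, drop the index $\ell$, and write $j_i=C^i_\ell$. Split the ranks into consecutive \emph{blocks} of nominal lengths $1,2,4,\dots,L,L,L,\dots$, truncating the last block if necessary. For a block $B$ of nominal length $n_B$, put $b_B=3\Lambda\sqrt{n_B}$. Call $j\in B$ \emph{active} if
\[
\alpha_{\min B}+b_B\le\alpha_j\le\alpha_{\max B}-b_B .
\]
Set $\theta_j=\gamma_j$ for active $j$, and $\theta_j=0$ otherwise. These numbers do not depend on the configurations, so they can be used in Step~1.

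\begin{lemma}\label{lem:correct}
If (a) and (b) hold, one can find in polynomial time a doubly stochastic matrix $y$, each of whose rows is supported on at most $L$ consecutive ranks, such that
\[
\sum_jy_{i,j}\alpha_j\le\alpha_{j_i}+\theta_{j_i}D_{j_i}+O(\Lambda^2)\qquad\text{for all }i.
\]
\end{lemma}
\begin{proof}
Put $e_j=\theta_jD_j$, $\tau_i=\alpha_{j_i}+e_{j_i}$ and $D_{-1}=0$. For $0\le s\le m$, define
\[
G(s)=\min_{|S|=s}\sum_{i\in S}\tau_i-\sum_{t<s}\alpha_t,\qquad
R(s)=\sum_{t<s}(h_te_t-\gamma_tD_t).
\]
We show that $R$ varies slowly and that $G$ is close to $R$. We then apply (Maj) to short segments.

For every block $B$, we have $|D_j|\le b_B$ for all $j\le\max B$. This follows from (b) for the blocks of increasing length, and from (a) for the others. The sums in (b) are also at most $b_B$ in absolute value when $I\subseteq B$.

\emph{Variation of $R$.} Let $J$ be an interval inside a block $B$, and let $b=b_B$. The inactive ranks of $B$ have $\sum\gamma_t\le2b+2$, so they contribute $O(b^2)$ to $\sum_{t\in J}(h_te_t-\gamma_tD_t)$. The active ranks of $J$ form an interval $J'$. If it is nonempty, it contributes
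\[
\sum_{t\in J'}\gamma_t(h_t-1)D_t=D_{\min J'-1}\sum_{t\in J'}\gamma_t(h_t-1)+Q(J'),
\]
where
\[
Q(I)=\sum_{t',t\in I,\ t'\le t}(h_{t'}-1)\,\gamma_t\,(h_t-1).
\]
The first term is at most $b^2$ in absolute value. If $I$ is split into a left half $I_1$ and a right half $I_2$, then
\[
Q(I)=Q(I_1)+Q(I_2)+\Bigl(\sum_{t\in I_1}(h_t-1)\Bigr)\Bigl(\sum_{t\in I_2}\gamma_t(h_t-1)\Bigr).
\]
By (b), the product is at most $2\Lambda|I|+2\Lambda^2$ in absolute value, and so is $Q(I)$ when $|I|=1$. The recursion on $J'$ has fewer than $2|J'|$ nodes and at most $H\le\Lambda$ levels. Hence $|Q(J')|\le6\Lambda^2|J'|\le b^2$, and
\begin{equation}\label{eq:R}
\Bigl|\sum_{t\in J}(h_te_t-\gamma_tD_t)\Bigr|=O(\Lambda^2n_B).
\end{equation}

\emph{Comparing $G$ with $R$.} Let $S_s=\{i:j_i<s\}$. Summation by parts gives $\sum_{t<s}(h_t-1)(\alpha_t-\alpha_s)=-\sum_{t<s}\gamma_tD_t$. Therefore
\begin{equation}\label{eq:GR}
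G(s)-R(s)=\min_{|S|=s}\sum_{i\in S}(\tau_i-\alpha_s)-\sum_{i\in S_s}(\tau_i-\alpha_s).
\end{equation}
In particular, $G(m)=R(m)$.

For $s<m$, let $B$ be the block containing $s$, and let $b=b_B$. The right side of~\eqref{eq:GR} is at least
\[
-\sum_{i\in S_s}(\tau_i-\alpha_s)^+-\sum_{i\notin S_s}(\alpha_s-\tau_i)^+ .
\]
A nonzero term comes from a rank $j=j_i$ for which adding $e_j$ carries $\alpha_j$ past $\alpha_s$. Such a $j$ is active, so $\alpha_j+e_j$ stays within the range of scores of its block, and this block must be $B$. Moreover $|\alpha_j-\alpha_s|\le b$, and the term is at most $|e_j|\le\gamma_jb$. The ranks of $B$ with $|\alpha_j-\alpha_s|\le b$ form an interval on which $\sum\gamma_j\le2b+1$. By (b), $\sum\gamma_jh_j\le3b+1$ on this interval. Hence $G(s)\ge R(s)-b(3b+1)$.

For an upper bound, put $d=3\Lambda\sqrt L$, and let $S$ consist of $s$ candidates with the smallest $j_i$. The sets $S$ and $S_s$ are nested and differ in $|D_{s-1}|\le d$ candidates. Since all $|D_j|\le d$, each of these candidates has $|j_i-s|\le d$, and thus $|\tau_i-\alpha_s|\le2d$. Hence $G(s)\le R(s)+2d^2$.

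\emph{Cutting into segments.} Choose $\kappa=O(\Lambda^2)$ so that the left side of~\eqref{eq:R} is at most $\kappa n_B$, and so that
\[
R(s)-\kappa n_B\le G(s)\le R(s)+\kappa L\qquad\text{for }s\in B.
\]
A block starts at a rank of at least $n_B-1$. So for $s\ge1$, the block containing $s$ has nominal length at most $2s$, and the blocks meeting $[0,s)$ have total nominal length at most $2s$. It follows that $G(s)\ge-4\kappa s$. If $s'\ge s+L$, then
\[
G(s')-G(s)\ge-\kappa(s'-s+2L)-2\kappa L\ge-5\kappa(s'-s).
\]
Thus $F(s)=G(s)+5\kappa s$ satisfies $F(s)\ge F(0)=0$, and $F(s')\ge F(s)$ whenever $s'\ge s+L$.

Call $s$ a \emph{cut} if $F(s')\ge F(s)$ for all $s'\ge s$. Then $0$ and $m$ are cuts. After a cut $s<m$, the first minimizer of $F$ on $(s,m]$ is again a cut. It is at most $s+L$, since otherwise $s+1$ would be an earlier minimizer.

Sort the candidates by $\tau_i$ into positions $0,\dots,m-1$. For consecutive cuts $s<s'$, consider the numbers $\tau_i+5\kappa$ in positions $s,\dots,s'-1$. Their prefix sums exceed those of $\alpha_s,\dots,\alpha_{s'-1}$ by the amounts $F(r)-F(s)\ge0$, where $s<r\le s'$. Apply (Maj) to each such segment, and let $y$ be the resulting block-diagonal matrix.
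\end{proof}

\subsection{Analysis}
\begin{lemma}\label{lem:lip}
If $\alpha_0=0$ and all $\gamma_j\le1$, the algorithm returns a strategy of value at most $T^*+O(W\log^2m)$.
\end{lemma}
\begin{proof}
Let $y^\ell$ be the matrix produced for voter $\ell$. By~\eqref{eq:support}, Lemma~\ref{lem:first}(c) and Lemma~\ref{lem:correct}, every candidate $i$ satisfies
\[
\sigma_i+\sum_\ell w_\ell\sum_jy^\ell_{i,j}\alpha_j\le T^*+O(W\Lambda^2).
\]

In Step~3 there is a group for each pair $(i,\ell)$. Its options are the ranks $j$ in the support of row $i$ of $y^\ell$, with probabilities $y^\ell_{i,j}$. Let $a_{i,\ell}$ be the least score in this support. The vector of option $(i,\ell,j)$ has $\phi(j)/\sqrt H$ in a block of coordinates reserved for $\ell$, and
\[
\frac{w_\ell(\alpha_j-a_{i,\ell})}{2\Lambda W}
\]
in a coordinate reserved for $i$. This entry lies in $[0,1]$, because $\alpha_j-a_{i,\ell}\le L_\ell\le2\Lambda W/w_\ell$.

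Apply Lemma~\ref{lem:round}, testing against the coordinate of each candidate and against each $\psi(j)$ in each block. Every score changes by $O(W\Lambda^{3/2})$. For every voter and every $j$, at most $j+1+O(\Lambda^{3/2})$ candidates receive a rank of at most $j$. Step~4 therefore raises each rank by $O(\Lambda^{3/2})$, and each score by a further $O(W\Lambda^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:wcm}]
If $g_\beta=0$, all strategies are optimal. Otherwise let $\hat\alpha_j=\frac1\beta\sum_{t=0}^{\beta-1}\alpha_{j+t}$. Then
\[
\alpha_j\le\hat\alpha_j\le\alpha_j+g_\beta,\qquad 0\le\hat\alpha_{j+1}-\hat\alpha_j\le g_\beta/\beta .
\]
The optimum under $\hat\alpha$ is at most $T^*+Wg_\beta$. After translating and rescaling the scores, Lemma~\ref{lem:lip} finds a strategy within $O(W\log^2m)\,g_\beta/\beta$ of that optimum. Its value under $\vec\alpha$ is no larger than its value under $\hat\alpha$.
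\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borda}]
For Borda $g_\beta\le\beta$, so the first claim follows from Theorem~\ref{thr:ucm}. For the second, apply Lemma~\ref{lem:first} with all $\theta_{\ell,j}=1$, and go directly to Step~4. A candidate with configuration $C$ receives from voter $\ell$ a rank of at most $C_\ell+D_{\ell,C_\ell}$. By~\eqref{eq:support} and (c), her final score is at most $T^*+3W+W\Lambda^{3/2}$.
\end{proof}

\section{Conclusions}
The complexity of Borda-UCM is now determined for every coalition size. For general scoring rules, the best $\beta$ attainable by rounding the C-LP is unbounded but polylogarithmic. We have not determined its exact order, and the following questions remain.
\begin{enumerate}
\item Can the weighted bound be improved from $\beta=O(\log^2m)$ to $\beta=O(\log m)$?
\item Is every constant additive approximation $\NP$-hard for Borda with two manipulators? By Theorem~\ref{thr:lower}, it would suffice to prove this for bin packing with unary sizes. The hard instances of~\cite{OAI} have exponentially large denominators, so they do not settle it.
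\item For which other scoring rules does a sufficiently large, but constant, coalition size make manipulation easy?
\end{enumerate}

\end{document}
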